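\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\begin{document}

\title{Vortex nucleation and cat states in rotating ring lattices\\ at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nucleation of a vortex in a rotating ring lattice is known to produce a Schr\"odinger cat state when interactions are weak. We obtain exact results for every repulsive on-site interaction, in uniform rings and in all mirror-symmetric superlattices. They rest on a basis in which the rotating Bose--Hubbard Hamiltonian has no positive off-diagonal element. The ground state can be degenerate only at the critical phase twist, and then at most two-fold. When $M$ unit cells hold $\nu$ atoms each, its component in the two resonant modes is a cat state with error $O(\nu^{3/2}M^{1/2}4^{-M})$, uniformly in the interaction and the lattice modulation. The dependence on $M$ is optimal. The noise correlations of the two modes always reach one third of the cat-state value for the same population, and this constant is also optimal. Finally, we determine the leading term of the energy gap at weak coupling for rings of any length, and correct its accepted exponent above unit filling.

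\medskip
\noindent\textbf{Keywords:} ring lattices, vortex nucleation, macroscopic superpositions, exact results
\end{abstract}

\section{Introduction}

The circulation of a superfluid around a ring is quantized, so it has to change in steps as the ring is rotated faster. Such steps have been observed in atomic condensates (Wright \emph{et al.}\ 2013), and the field is reviewed by Polo \emph{et al.}\ (2024). At a step two flow patterns have the same kinetic energy. Interactions then decide the state of the gas, which need not be a condensate.

For bosons in a ring lattice of $L$ sites at integer filling $\nu$, Hallwood \emph{et al.}\ (2006) and Rey \emph{et al.}\ (2007) found that a weak repulsion $U$ selects a cat state, a superposition of all atoms in one flow and all atoms in the other. Nunnenkamp \emph{et al.}\ (2008) obtained a similar state in a four-site superlattice. They calculated its gap and noted that no such formula was known for the uniform ring. Nunnenkamp \emph{et al.}\ (2010), our starting point, compared these systems with a deformed harmonic trap, where nucleation yields a broad superposition over all divisions of the atom pairs between two modes (Dagnino \emph{et al.}\ 2009). They traced the difference to the intermediate states and showed that noise correlations detect it. Their description of the rings is perturbative in $U$. It assigns the uniform ring a gap proportional to $U^{\nu(L-1)}$.

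Later studies have treated barriers and weak links, using numerical methods or solvable limits (Hallwood \emph{et al.}\ 2010; Nunnenkamp \emph{et al.}\ 2011; Aghamalyan \emph{et al.}\ 2015; Gallem\'{\i} \emph{et al.}\ 2016), and fast preparation within a two-mode model (Dengis \emph{et al.}\ 2026). For two repulsive atoms on a lattice ring, Polo \emph{et al.}\ (2020) showed exactly that the steps do not move with $U$. For many atoms at intermediate $U$ we know of no corresponding result. The lattice model is neither integrable nor Galilean invariant, and rotation destroys the usual positivity of the bosonic ground state. Symmetry alone cannot settle the question, since attractive bosons have additional steps (Naldesi \emph{et al.}\ 2022).

Here we remove the restriction to weak interactions. In \S2 we restore positivity by folding the ring along a mirror axis. This determines where the vortex enters and which condensates lie closest to the ground state. In \S3 we combine the positivity for different axes to show that strong repulsion depletes the cat state but hardly changes its form within the two resonant modes. We also calculate the weak-coupling gap, which is of order $U^{\nu(L-2)+1}$. In \S4 we bound the noise correlations. We do not treat the harmonic trap.

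Two known devices enter the folding. Sums and differences of mirror-image variables were used for classical spins by Messager \& Miracle-Sol\'e (1977). Changing the phase of one orbital to reverse the sign of a pair-conversion term is familiar from $p$-band bosons (H\'ebert \emph{et al.}\ 2013). Positivity arguments for other Bose--Hubbard models have been given by Katsura \& Tasaki (2013), Wei \& Zhao (2025) and Yu \emph{et al.}\ (2026).

\section{Vortex nucleation beyond weak interactions}

In this section we show that repulsion of any strength leaves the nucleation point where it is in the ideal gas. We also show that the ground state at that point keeps exactly two preferred flows.

\subsection{Hamiltonian}

In the rotating frame, $N\ge2$ bosons on a ring of $L\ge3$ sites are described by
\begin{equation}
\hat H=-\sum_{j=1}^L\left(J_j\e^{\ii\theta}\hat a_{j+1}^\dagger\hat a_j+\mathrm{H.c.}\right)+\sum_{j=1}^L v_j\hat n_j+\frac U2\sum_{j=1}^L\hat n_j(\hat n_j-1).
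\label{ham}
\end{equation}
Here $J_j>0$, $U>0$, the $v_j$ are real, and the phase twist $\theta$ is proportional to the rotation frequency. We make two assumptions throughout.
\begin{itemize}
\item The ring consists of $M\ge2$ identical cells of $p=L/M$ sites.
\item It has a mirror point $x_0\in\frac12\mathbb Z$, meaning that $v_{2x_0-j}=v_j$ and $J_{2x_0-1-j}=J_j$.
\end{itemize}
Every $x_k=x_0+kp/2$ is then a mirror point. The main examples have $v_j=0$. They are the \emph{uniform ring}, with $J_j=J$ and $M=L$, and the \emph{dimerized ring}, with alternating hoppings $J>t$ and $M=L/2$.

We remove the phases from the hopping by multiplying orbitals by $\e^{-\ii\theta j}$. An orbital is then a function on $\mathbb Z$ with
\begin{equation}
f(j+L)=\e^{\ii\Phi}f(j),\qquad \Phi=2\pi m-L\theta,
\end{equation}
where $m$ is the integer nearest to $L\theta/2\pi$. The single-particle Hamiltonian becomes
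\[
(hf)(j)=-J_jf(j+1)-J_{j-1}f(j-1)+v_jf(j).
\]
From now on $\hat a_j$ refers to this gauge. Complex conjugation reverses $\Phi$, so it suffices to take $0\le\Phi\le\pi$. The critical phase twist is $\Phi=\pi$.

The symmetries we need are the translation $T$ and the antiunitary reflections $\Theta_k$,
\begin{equation}
(Tf)(j)=f(j+p),\qquad(\Theta_kf)(j)=\overline{f(2x_k-j)},\qquad T=\Theta_k\Theta_{k+1}.
\label{sym}
\end{equation}
We call the eigenvalues of $T$ Bloch factors. At $\Phi=\pi$ the unitary reflections $(R_kf)(j)=f(2x_k-j)$ are symmetries as well, with $R_kR_{k+1}=T$ and $R_kTR_k=T^{-1}$. The same letters denote the action on $N$ atoms.

\subsection{The mirror basis}

Fix a mirror point $x=x_k$, and let $x'=x+L/2$ be the opposite point. For each site $x<j<x'$, with image $\bar\jmath=2x-j$, define two orbitals on this pair of sites by
\begin{equation}
e_j(j)=e_j(\bar\jmath)=1/\sqrt2,\qquad o_j(j)=-o_j(\bar\jmath)=\ii/\sqrt2 .
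\end{equation}
There is at least one such pair. If $x$ is a site, add the orbital $e_x$ on that site with value $1$. If $x'$ is a site, add the orbital $o_{x'}$ on that site with value $\e^{\ii\Phi/2}$. These $L$ orbitals are orthonormal and invariant under $\Theta_k$. We call them, and the Fock states built from them, the mirror basis.

The only off-diagonal elements of $-h$ in this basis are
\begin{equation}
\begin{array}{lll}
e_j\leftrightarrow e_{j+1},\ \ o_j\leftrightarrow o_{j+1}: & J_j & (x<j<x'-1),\\[2pt]
e_x\leftrightarrow e_{x+1}: & \sqrt2\,J_x & (x\text{ a site}),\\[2pt]
o_{x'}\leftrightarrow e_{x'-1}: & \sqrt2\,J_{x'-1}\cos(\Phi/2) & (x'\text{ a site}),\\[2pt]
o_{x'}\leftrightarrow o_{x'-1}: & \sqrt2\,J_{x'-1}\sin(\Phi/2) & (x'\text{ a site}),\\[2pt]
e_j\leftrightarrow o_j: & J_j\sin\Phi & (j=x'-\tfrac12\text{ a site}).
\end{array}
\label{hop}
\end{equation}
The last three follow from $f(x'+r)=\e^{\ii\Phi}\overline{f(x'-r)}$, which holds for every $\Theta_k$-invariant $f$. All entries of (\ref{hop}) are non-negative.

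The interaction on a site of the axis is diagonal. For a pair of sites we insert $\hat a_j=(\hat e+\ii\hat o)/\sqrt2$ and $\hat a_{\bar\jmath}=(\hat e-\ii\hat o)/\sqrt2$, and find
\begin{equation}
\hat a_j^{\dagger2}\hat a_j^2+\hat a_{\bar\jmath}^{\dagger2}\hat a_{\bar\jmath}^2
=\tfrac12\left(\hat e^{\dagger2}\hat e^2+\hat o^{\dagger2}\hat o^2\right)+2\,\hat e^\dagger\hat e\,\hat o^\dagger\hat o
-\tfrac12\left(\hat e^{\dagger2}\hat o^2+\hat o^{\dagger2}\hat e^2\right).
\label{pair}
\end{equation}
Hence \emph{for repulsive interactions, $\hat H$ is real and has no positive off-diagonal element in any mirror basis.}

We use the Perron--Frobenius theorem in the following form. Suppose that the off-diagonal elements of a real symmetric matrix $A$ are non-positive and connect all basis states. Then its lowest eigenvalue is simple and has a strictly positive eigenvector, and all elements of $\e^{-\beta A}$ are strictly positive for $\beta>0$.

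For $0<\Phi<\pi$ the couplings (\ref{hop}) connect all orbitals, and therefore all Fock states. For $\Phi=0$ the theorem applies in the site basis.

For $\Phi=\pi$ the orbitals form two separate chains. The $e$ orbitals are real and even under $R_k$, and the $o$ orbitals are imaginary and odd. Hopping moves atoms freely within each chain, and (\ref{pair}) moves them between the chains in pairs. The Fock states thus fall into exactly two connected sectors, $R_k=+1$ and $R_k=-1$. Each sector has a unique lowest state, which is strictly positive in that sector.

\subsection{Ground-state degeneracy}

We begin with one atom. For $0\le\Phi<\pi$ the lowest orbital $\phi$ is non-degenerate. Its Bloch factor is an $M$th root of $\e^{\ii\Phi}$ that varies continuously and equals $1$ at $\Phi=0$, so it is $\e^{\ii\Phi/M}$. In the original gauge $\phi$ carries $m$ units of quasi-momentum.

Let $\phi_+$ be a limit of $\phi$ as $\Phi\to\pi$, and put $\phi_-=\overline{\phi_+}$. Their Bloch factors $\e^{\pm\ii\pi/M}$ differ, so they are orthogonal. Since there are only two chains, they span the lowest level. These are the two resonant flows; in the uniform ring $\phi_\pm(j)\propto\e^{\pm\ii\pi j/L}$.

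Let $c_k$ and $s_k$ be the normalized positive lowest orbitals of the even and odd chains of the mirror $x_k$. Up to a phase, $\phi_+$ is a non-negative combination of them, and orthogonality to $\phi_-$ makes the two coefficients equal. Thus
\begin{equation}
\phi_\pm=\e^{\pm\ii\alpha_k}\,\frac{c_k\pm s_k}{\sqrt2},\qquad \e^{2\ii\alpha_k}=\e^{\ii\pi k/M}.
\label{flows}
\end{equation}
For the second equation we chose $\alpha_0=0$ and applied (\ref{sym}) to $\Theta_k\phi_+=\e^{-2\ii\alpha_k}\phi_+$. We write $\ket{N-n,n}$ for the state with $N-n$ atoms in $\phi_+$ and $n$ atoms in $\phi_-$. These $N+1$ states span the \emph{resonant manifold}.

\begin{result}
Let $U>0$ be arbitrary. For $|\Phi|<\pi$ the ground state is non-degenerate and has the Bloch factor of the ideal condensate, and its energy increases strictly with $|\Phi|$. For $\Phi=\pi$ it is at most two-fold degenerate. It is exactly two-fold degenerate if $M$ does not divide $N$.
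\end{result}

For $\Phi<\pi$, the ground state is unique and both it and $\phi^{\otimes N}$ are positive. They overlap, so they have the same Bloch factor. The Hellmann--Feynman theorem gives $\mathrm dE/\mathrm d\Phi=2J_j\,\mathrm{Im}\langle\hat a_j^\dagger\hat a_{j+1}\rangle$ for any bond. For the bond that starts at $x$, or is centred on $x$, this imaginary part is $\langle\hat e_x^\dagger\hat o_{x+1}\rangle/\sqrt2$ or $\langle\hat e_{x+1/2}^\dagger\hat o_{x+1/2}\rangle$, respectively. Both are positive for $0<\Phi<\pi$.

For $\Phi=\pi$, each of the two sectors contributes at most one ground state. By (\ref{flows}), the lowest state of either sector overlaps both $\ket{N,0}$ and $\ket{0,N}$. A non-degenerate ground state is an eigenstate of $T$. It can therefore exist only if $\e^{\ii\pi N/M}=\e^{-\ii\pi N/M}$, that is, if $M$ divides $N$. This proves Result 1.

In the commensurate case $N=\nu M$ we need one more fact. Let $\mathcal K$ be the eigenspace $T=(-1)^\nu$, which contains $\ket{N,0}$. The projector onto $\mathcal K$ commutes with $\hat H$ and with $R_k$. It does not annihilate the lowest state of either sector, so by uniqueness both states lie in $\mathcal K$. On $\mathcal K$ we have $R_{k+1}=(-1)^\nu R_k$, so all mirrors split $\mathcal K$ into the same two subspaces. Consequently \emph{the two states are the same for all mirrors, and each is positive up to a phase in every mirror basis.} We call them the doublet, and label them $\Psi_{\rm e},\Psi_{\rm o}$ and their energies $E_{\rm e},E_{\rm o}$ by their parity under $R_0$. At least one of them is a ground state.

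\subsection{The closest condensates}

At commensurate filling the total quasi-momentum does not distinguish the two flows, so we turn to the occupation of orbitals. By an \emph{equilibrium state} $\hat\rho$ we mean the equal mixture of all ground states, a canonical Gibbs state at finite temperature, or a member of the doublet. For a normalized orbital $f$ with creation operator $\hat a^\dagger(f)$, let
\begin{equation}
G_s(f)=\mathrm{Tr}\left[\hat\rho\,\hat a^\dagger(f)^s\hat a(f)^s\right].
\end{equation}
The maximum of $G_1$ defines the condensate wave function. For a pure state, the maximum of $G_N$ defines the closest product state.

\begin{result}
Let $U>0$ and $N\ge3$, and take any equilibrium state. For $0<\Phi<\pi$ and $1\le s\le N$, every maximizer of $G_s$ has the Bloch factor of $\phi$. For $\Phi=\pi$ and $2\le s\le N$, every maximizer has the Bloch factor of $\phi_+$ or of $\phi_-$. In the uniform ring the maximizers are, up to a phase, exactly $\phi$ in the first case and exactly $\phi_+$ and $\phi_-$ in the second.
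\end{result}

To see this, expand $f$ in a mirror basis, with coefficients $f_\mu$. Then
\begin{equation}
G_s(f)=\sum\Gamma_{\mu_1\dots\mu_s,\,\mu'_1\dots\mu'_s}\;f_{\mu_1}\cdots f_{\mu_s}\,\bar f_{\mu'_1}\cdots\bar f_{\mu'_s}.
\label{Gs}
\end{equation}
Each $\Gamma$ is a positive combination of matrix elements of $\hat\rho$, summed over the positions of the other $N-s$ atoms, so $\Gamma\ge0$. Replacing every $f_\mu$ by $|f_\mu|$ preserves the norm and cannot decrease $G_s$. At a maximizer, every term of (\ref{Gs}) must therefore be non-negative.

Let $\mu,\mu'$ be in the support of $f$. For $\Phi<\pi$ all $\Gamma$ are positive. The term $f_\mu\bar f_{\mu'}|f_{\mu'}|^{2s-2}$ then shows that $f_\mu\bar f_{\mu'}>0$.

For $\Phi=\pi$, $\hat\rho$ is block diagonal in the two sectors, and each block is strictly positive or zero. Suppose first that the support lies in one chain. The relevant $\Gamma$ are then all positive or all zero. They are positive because $G_s(f)>0$, and the previous argument applies.

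Suppose next that the support meets both chains. Consider the terms that move one atom from $\mu'$ to $\mu$ within a chain, or two atoms from $\mu'$ to $\mu$ between the chains. Since $N\ge3$, at least one atom is not moved. We can place the unmoved atoms in the support so as to select a non-zero block of $\hat\rho$. It follows that $f_\mu\bar f_{\mu'}>0$ within a chain, and that $(f_\mu\bar f_{\mu'})^2>0$ between the chains.

In all cases the coefficients are real up to a common phase, so $\Theta_kf\propto f$. This holds for every $k$, and (\ref{sym}) gives $Tf\propto f$. The signs just found show that $f$ overlaps $\phi$, or one of $\phi_\pm$, which fixes its Bloch factor. In the uniform ring the Bloch factor determines the orbital, and $G_s(\phi_+)=G_s(\phi_-)$ by reflection. This proves Result 2.

In particular, the peak of the momentum distribution of a uniform ring jumps exactly at the critical twist, whatever the interaction and the temperature.

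\section{Superposition states at the critical phase twist}

In this section we take $\Phi=\pi$ and $N=\nu M$. We first show that the part of the ground state in the resonant manifold remains close to a cat state for all $U$. We then construct an effective Hamiltonian for weak interactions and obtain the energy gap from it.

\subsection{The cat state at arbitrary interaction strength}

Let $\Psi$ be a member of the doublet, chosen positive in the basis of $x_0$, and put $\psi_n=\langle N-n,n|\Psi\rangle$. These amplitudes are real and $\psi_0>0$. Reflection symmetry gives $\psi_{N-n}=\pm\psi_n$, and translation symmetry gives $\psi_n=0$ unless $M$ divides $n$. The normalized projection of $\Psi$ onto the resonant manifold has fidelity $1/(1+\varepsilon)$ with the cat state $(\ket{N,0}\pm\ket{0,N})/\sqrt2$, where
\begin{equation}
\varepsilon=\frac1{2\psi_0^2}\sum_{0<n<N}\psi_n^2 .
\end{equation}
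For $\nu=1$, symmetry alone gives $\varepsilon=0$. By contrast, the broad superposition of Dagnino \emph{et al.}\ (2009) has $\varepsilon=(N-2)/4$.

\begin{result}
For every $U>0$, and for all hoppings and potentials allowed in \S2.1,
\begin{equation}
\varepsilon\le 2\Big/\binom{2M}{M}\quad(\nu=2),\qquad\qquad \varepsilon\le 9\Big/\binom{3M}{M}\quad(\nu=3).
\label{small}
\end{equation}
For all $\nu$ and all $M\ge3$,
\begin{equation}
\varepsilon\le140\,\e^{12\kappa}\,\nu^{3/2}\sqrt M\;4^{-M},\qquad\kappa=M\tan^2(\pi/M).
\label{large}
\end{equation}
Here $\kappa\le9$, and $\kappa\to0$ as $M\to\infty$. The uniform ring attains (\ref{small}) as $U\to\infty$, so the factor $\sqrt M\,4^{-M}$ in (\ref{large}) cannot be improved.
\end{result}

\paragraph{Two positive polynomials.}
We collect the amplitudes in
\begin{equation}
g(w)=\sum_{r=0}^{\nu}g_rw^r,\qquad g_r=\binom{N}{rM}^{1/2}\frac{\psi_{rM}}{\psi_0},\qquad F_\pm(\zeta)=g(\pm\zeta^M).
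\end{equation}
The overlap $\langle(\bar uc_k+\bar vs_k)^{\otimes N}|\Psi\rangle$ is a polynomial in $u$ and $v$. By \S2.3 its coefficients are non-negative up to a common phase. By (\ref{flows}) it is proportional to
\begin{equation}
P_\pm(u,v)=(u+v)^NF_\pm\!\left(\frac{u-v}{u+v}\right),
\end{equation}
with the upper sign for even $k$ and the lower sign for odd $k$. Since $P_\pm(\frac12,\frac12)=1$, \emph{both $P_+$ and $P_-$ have non-negative coefficients.} Taking $u\ge v\ge0$ shows that
\begin{equation}
g(w)\ge0\qquad\text{for }-1\le w\le1 .
\label{gpos}
\end{equation}

\paragraph{Two and three atoms per cell.}
For $\nu=2$ we have $g=1+g_1w\pm w^2$, and (\ref{gpos}) at $w=\pm1$ gives $|g_1|\le2$. For $\nu=3$, after replacing $w$ by $-w$ if necessary, $g=(1+w)[1+(g_1-1)w+w^2]$. Then (\ref{gpos}) gives $|g_1-1|\le2$, so $|g_1|=|g_2|\le3$. These are the bounds (\ref{small}).

As $U\to\infty$ the ground state of the uniform ring tends to the Mott state. For that state $F_+(\zeta)=\prod_{j=1}^L(1+\zeta\e^{2\pi\ii j/L})^\nu$ when $x_0=0$, so $g=(1\pm w)^\nu$ and (\ref{small}) holds with equality. The optimality of (\ref{large}) follows from $2/\binom{2M}{M}\sim2\sqrt{\pi M}\,4^{-M}$. Since $\binom{3M}{M}\ge\binom{2M}{M}\ge4^M/(2\sqrt M)$, we have also proved (\ref{large}) for $\nu\le3$.

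\paragraph{Folding.}
Now let $\nu\ge4$ and $M\ge3$. Let $F$ be any of $F_+$, $F_-$ and $F_0=(F_++F_-)/2$. The corresponding polynomial $P$ has non-negative coefficients, so $|P(u,v)|\le P(|u|,|v|)$. We insert $u+v=\sqrt{1-y}$ and $u-v=\sqrt y\,\e^{\ii\gamma}$, with $0<y\le\frac12$ and $|\gamma|<\pi/2$. Writing $\rho_y=\sqrt{y/(1-y)}$, we obtain
\begin{equation}
(1-y)^{N/2}\left|F(\rho_y\e^{\ii\gamma})\right|\le(1-y')^{N/2}F(\rho_{y'}),\qquad y'(1-y')=y(1-y)\cos^2\gamma,
\label{fold}
\end{equation}
where $y'=(|u|-|v|)^2\le\frac12$.

A rotation of $\zeta$ by $\pi/M$ exchanges $F_+$ and $F_-$ and leaves $F_0$ unchanged. We can therefore always arrange that
\begin{equation}
\pi/2M\le|\gamma|\le\pi/M .
\label{angle}
\end{equation}
Define $\Lambda(y)=\max_\gamma|F_0(\rho_y\e^{\ii\gamma})|$ and $Q(y)=(1-y)^{N/2}\Lambda(y)$. For every $y$, (\ref{fold}) provides a point $y'<y$, belonging to an angle in the range (\ref{angle}), with $Q(y)\le Q(y')$.

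Put $y_*=3/(2\nu)$, so that $y_*\le3/8$ and $Ny_*=3M/2$. For $y\le y_*$ we have
\[
\frac{\mathrm d\ln[y(1-y)]}{\mathrm d\ln\rho_y}=2(1-2y)\ge\frac12,\qquad
-\frac N2\,\frac{\mathrm d\ln(1-y)}{\mathrm d\ln\rho_y}=Ny\le\frac{3M}2 .
\]
Suppose that $y'<y\le y_*$ and $y'(1-y')\ge y(1-y)\cos^2(\pi/M)$. Integrating these inequalities and using $-\ln\cos^2(\pi/M)\le\tan^2(\pi/M)$ gives
\begin{equation}
z\equiv\left(\frac{\rho_{y'}}{\rho_y}\right)^{M/2}\ge\e^{-\kappa},\qquad\left(\frac{1-y'}{1-y}\right)^{N/2}\le z^{-3}.
\label{step}
\end{equation}

\paragraph{A bound for small $y$.}
Let $y\le y_*$. From $Q(y)\le Q(y')$ and (\ref{step}) we get $\Lambda(y')/\Lambda(y)\ge z^3$. On the other hand, $F_0/\Lambda(y)$ is a polynomial in $(\zeta/\rho_y)^{2M}$. In that variable it is bounded by one on the unit disc, and it equals $a=1/\Lambda(y)$ at the origin. The Schwarz--Pick lemma therefore gives
\[
z^3\le\frac{\Lambda(y')}{\Lambda(y)}\le\frac{a+z^4}{1+az^4}.
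\]
Solving for $a$, we find
\begin{equation}
\Lambda(y)\le\frac{1-z^7}{z^3(1-z)}\le7\e^{3\kappa}\qquad(y\le y_*).
\label{cap}
\end{equation}

\paragraph{A bound for large $y$.}
Let $y_*\le y\le\frac12$. By (\ref{gpos}), $F_\pm\le2F_0$ on $[0,1]$. One folding thus bounds $(1-y)^{N/2}|F_+(\rho_y\e^{\ii\gamma})|$ by $2Q(y')$, for any $\gamma$. Further foldings do not decrease $Q$. Each multiplies $y(1-y)$ by at most $\cos^2(\pi/2M)$, so we reach a first point $y''<y_*$. By (\ref{angle}) it satisfies $y''(1-y'')\ge y_*(1-y_*)\cos^2(\pi/M)$. Equations (\ref{step}) and (\ref{cap}) then give $Q(y'')\le7\e^{6\kappa}(1-y_*)^{N/2}$. Cauchy's estimate for the coefficients of $F_+$ now yields
\begin{equation}
\binom Nn y^n(1-y)^{N-n}\,\frac{\psi_n^2}{\psi_0^2}\le C(1-y_*)^N,\qquad C=196\,\e^{12\kappa},
\label{cauchy}
\end{equation}
for all $n$ and all $y_*\le y\le\frac12$.

\paragraph{Summation.}
For $2M\le n\le N/2$ we choose $y=n/N$. The binomial probability in (\ref{cauchy}) is then at least $[8n(N-n)/N]^{-1/2}\ge(2N)^{-1/2}$ (MacWilliams \& Sloane 1977, ch.~10). Hence
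\[
\psi_n^2/\psi_0^2\le C\sqrt{2N}\,\e^{-3M/2}\le C\sqrt{2N}\,4^{-M}.
\]
There are at most $\nu/2-1$ non-zero terms of this kind. For $n=M$ we choose $y=y_*$ and use
\[
\binom NM\left(\frac{y_*}{1-y_*}\right)^M=\frac{(3M/2)^M}{M!}\prod_{i=0}^{M-1}\frac{N-i}{N-3M/2}\ge\frac{(3\e/2)^M}{\e\sqrt M}.
\]
As $3\e/2>4$, this gives $\psi_M^2/\psi_0^2\le C\e\sqrt M\,4^{-M}$. Altogether
\[
\varepsilon\le\sum_{0<n\le N/2}\frac{\psi_n^2}{\psi_0^2}\le C\left[\e+\left(\frac\nu2-1\right)\sqrt{2\nu}\right]\sqrt M\,4^{-M}\le\frac{C}{\sqrt2}\,\nu^{3/2}\sqrt M\,4^{-M},
\]
which completes the proof of Result 3.

The result describes the state conditioned on finding all atoms in the two resonant modes. The probability of this outcome can be small when $U$ is large. In the uniform ring it is nevertheless at least $2/\binom{N+L-1}{L-1}$, a power of $N$ at fixed $L$. Indeed, by Result 2, $\psi_0^2$ is the largest value of $|\langle f^{\otimes N}|\Psi\rangle|^2$, and the average of this quantity over $f$ is the inverse dimension of the $N$-boson space.

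\subsection{Effective many-body Hamiltonian}

We now calculate the splitting of the doublet for small $U$. Let $h_0$ be $h$ minus its lowest eigenvalue. Starting from $f_0=\phi_+$, define orbitals $f_l$ with Bloch factor $\e^{\ii\pi(2l+1)/M}$ by
\begin{equation}
h_0f_l=\sum_{a+b+c=l-1}f_af_bf_c\qquad(1\le l\le M-2).
\label{rec}
\end{equation}
The products are taken site by site, and the sum runs over ordered triples of non-negative integers. These Bloch factors differ from $\e^{\pm\ii\pi/M}$, so (\ref{rec}) has a unique solution. We put
\begin{equation}
\lambda=\frac{(-1)^M}{M}\sum_{j=1}^L\ \sum_{a+b+c=M-2}(f_0f_af_bf_c)(j),\qquad I=\sum_{j=1}^L|\phi_+(j)|^4 .
\label{lambda}
\end{equation}

\begin{result}
For $M\ge3$ and fixed $N=\nu M$, the gap at the critical twist as $U\to0$ is
\begin{equation}
|E_{\rm e}-E_{\rm o}|=\frac{2\,N!\,|\lambda|^\nu}{(IM^2)^{\nu-1}\,[(\nu-1)!]^2}\;U^{\nu(M-2)+1}+O\!\left(U^{\nu(M-2)+2}\right).
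\label{gap}
\end{equation}
For uniform and dimerized rings of every length, $\lambda\ne0$. Their ground state at $N=\nu M$ is non-degenerate for all but at most finitely many $U>0$.
\end{result}

\paragraph{Normal form.}
Up to a constant, $\hat H=\hat H_0+U\hat W$, where $\hat H_0$ is the second quantization of $h_0$. We use the standard Birkhoff normal form,
\begin{equation}
\e^{\hat S}\hat H\e^{-\hat S}=\hat H_0+\sum_{l=1}^{N}U^l\hat Z_l+O(U^{N+1}),\qquad\hat S=\sum_{l=1}^NU^l\hat S_l .
\label{normal}
\end{equation}
At each order we expand in normal-ordered monomials of the eigenmodes of $h_0$. Those that commute with $\hat H_0$ form $\hat Z_l$. The anti-Hermitian operator $\hat S_l$ is the combination of the remaining monomials for which $[\hat S_l,\hat H_0]$ cancels them.

This construction respects atom number, $T$ and $R_0$. The commutator of an $r$-body and an $r'$-body operator is at most $(r+r'-1)$-body. By induction, $\hat S_l$ and $\hat Z_l$ are at most $(l+1)$-body operators.

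The effective Hamiltonian is $\sum_lU^l\hat Z_l$, restricted to the resonant manifold. Let $\hat b_\pm$ annihilate an atom in $\phi_\pm$. The first-order diagonal elements are
\begin{equation}
UI\left[\tfrac12N(N-1)+n(N-n)\right].
\label{diag}
\end{equation}
Translation symmetry allows $n$ to change only by multiples of $M$. A change by $rM$ requires an operator acting on at least $|r|M$ atoms, so its amplitude is $O(U^{|r|M-1})$. The leading off-diagonal term therefore has the form
\begin{equation}
U^{M-1}\left(\lambda'\,\hat b_-^{\dagger M}\hat b_+^M+\mathrm{H.c.}\right).
\label{off}
\end{equation}

\paragraph{The coupling constant.}
We show that $\lambda'=\lambda$. The $(l+1)$-body parts of $\hat S_l$ and $\hat Z_l$ arise from single contractions only. They are found by replacing $\hat a_j,\hat a_j^\dagger$ by independent variables $\varphi_j,\tilde\varphi_j$ and commutators by Poisson brackets. For these parts (\ref{normal}) becomes the identity $\mathcal H\circ\mathcal C=\mathcal Z$ of power series in $U$, to the order kept, where
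\[
\mathcal H=\sum_j\left[\tilde\varphi_j(h_0\varphi)_j+\tfrac12U\tilde\varphi_j^2\varphi_j^2\right].
\]
The map $\mathcal C=\mathrm{id}+O(U)$ commutes with translations, and its term of order $U^l$ is homogeneous of degree $2l+1$.

Let $\beta_\pm,\tilde\beta_\pm$ be the variables that replace $\hat b_\pm,\hat b_\pm^\dagger$. Consider the point $X$ at which $\beta_+=\tilde\beta_-=1$ and all other mode variables vanish, that is, $\varphi=\tilde\varphi=\phi_+$. Only monomials with at most one factor other than $\beta_+$ and $\tilde\beta_-$ contribute to $\mathrm d\mathcal Z(X)$. This extra factor cannot belong to an excited mode, since the monomial would not commute with $\hat H_0$. At order $U^l$, $l\ge1$, we are left with
\[
\tilde\beta_-^{\,l+1}\beta_+^{l+1},\qquad\tilde\beta_+\tilde\beta_-^{\,l}\beta_+^{l+1},\qquad\tilde\beta_-^{\,l+1}\beta_+^l\beta_- .
\]
These change $n$ by $l+1$, $l$ and $l$. For $l\le M-1$, translation symmetry admits only the first, with $l=M-1$. By the chain rule,
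\begin{equation}
\mathrm d\mathcal H\big(\mathcal C(X)\big)=M\lambda'U^{M-1}\big(\mathrm d\beta_++\mathrm d\tilde\beta_-\big)+O(U^M).
\label{dH}
\end{equation}

Write $\mathcal C(X)=(\varphi,\tilde\varphi)$. By homogeneity, the terms of order $U^l$ in $\varphi$ and $\tilde\varphi$ have Bloch factor $\e^{\ii\pi(2l+1)/M}$. By (\ref{dH}), both $h_0\varphi+U\tilde\varphi\varphi^2$ and $h_0\tilde\varphi+U\varphi\tilde\varphi^2$ are $O(U^{M-1})$. Solving order by order gives
\[
\varphi,\ \tilde\varphi=\sum_{l=0}^{M-2}(-U)^lf_l+O(U^{M-1}).
\]
Finally, $h_0\phi_+=0$ implies $\partial\mathcal H/\partial\tilde\beta_-=U\sum_j\phi_+(j)\tilde\varphi_j\varphi_j^2$. Its term of order $U^{M-1}$ is $M\lambda U^{M-1}$, and comparison with (\ref{dH}) gives $\lambda'=\lambda$.

\paragraph{Elimination of the intermediate states.}
Let $M\ge3$. We restrict the effective Hamiltonian to the states $n=rM$, subtract the constant in (\ref{diag}) and divide by $U$. The diagonal elements become $IM^2r(\nu-r)+O(U)$. A jump of $r$ by $d$ has amplitude $O(U^{|d|M-2})$.

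We eliminate the states $0<r<\nu$ by a Schur complement. By reflection symmetry, the two lowest eigenvalues solve $E=A(E)\pm B(E)$, with $E=O(U)$ and $A'(E)=O(U^2)$. They have opposite parity and hence belong to the doublet. The coupling $B(E)$ is a convergent sum over paths from $r=0$ to $r=\nu$. A path with jumps $d_i$ is of order at least
\[
\sum_i\left(|d_i|M-2\right)\ge(M-2)\sum_i|d_i|\ge\nu(M-2).
\]
Equality holds only for $\nu$ forward steps of unit length. Along this path the matrix elements of $\hat b_-^{\dagger M}\hat b_+^M$ multiply to $N!$. The energy denominators multiply, in modulus and to leading order, to $(IM^2)^{\nu-1}[(\nu-1)!]^2$. The two eigenvalues differ by $2|B|$ to leading order. Restoring the factor $U$ gives (\ref{gap}); the remainder in (\ref{normal}) is of higher order.

\subsection{Energy gap in rotating ring lattices}

In the uniform ring, with $x_0=0$, the solution of (\ref{rec}) is $f_l(j)=\xi_lJ^{-l}L^{-l-1/2}\e^{\ii\pi(2l+1)j/L}$, where $\xi_0=1$ and
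\begin{equation}
4\sin\frac{\pi l}L\,\sin\frac{\pi(l+1)}L\;\xi_l=\sum_{a+b+c=l-1}\xi_a\xi_b\xi_c\qquad(1\le l\le L-2).
\end{equation}
All $\xi_l$ are positive, so the coupling paths do not cancel. With $\sigma_L=\sum_{a+b+c=L-2}\xi_a\xi_b\xi_c>0$ we have $|\lambda|=\sigma_LL^{-L}J^{2-L}$ and $I=1/L$. Therefore
\begin{equation}
|E_{\rm e}-E_{\rm o}|=\frac{2\,N!\;\sigma_L^{\,\nu}}{L^{N+\nu-1}\,[(\nu-1)!]^2}\;U\left(\frac UJ\right)^{\nu(L-2)}\left[1+O(U/J)\right].
\label{gapuni}
\end{equation}
For example, $\sigma_3=1$ and $\sigma_4=3/2$. The leading terms are $4U^2/9J$ for $L=N=3$, $9U^3/32J^2$ for $L=N=4$, and $160U^3/243J^2$ for $L=3$, $N=6$.

The exponent agrees with the value $\nu(L-1)$ of Rey \emph{et al.}\ (2007) and Nunnenkamp \emph{et al.}\ (2010) only at unit filling. Their value correctly counts the collisions. The atoms, however, change their flow in groups of $L$, and the path returns to the resonant manifold after each group. Each of the $\nu-1$ returns contributes an energy denominator of order $U$ rather than $J$. Above unit filling, resonant intermediate states thus matter in the uniform ring just as they do in the superlattice.

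\subsection{Energy gap in rotating ring superlattices}

In the dimerized ring the terms of (\ref{lambda}) are complex, and we have to exclude a cancellation. Let $x_0=\frac12$ be the centre of a bond of strength $J$. All $f_l$ are invariant under $\Theta_0$. An invariant orbital with Bloch factor $\e^{2\ii\vartheta}$ is determined by $z=f(1)$, because $f(0)=\bar z$ and $f(2)=\e^{2\ii\vartheta}\bar z$. For $f_l$ we have $\vartheta=\vartheta_l=(2l+1)\pi/L$.

Write $J+t\e^{2\ii\vartheta_l}=D_l\e^{2\ii\chi_l}$ with $D_l>0$. Since $t<J$, we can choose
\begin{equation}
2|\chi_l|<\min(\vartheta_l,\pi-\vartheta_l).
\label{chi}
\end{equation}
The operator $h_0$ acts as $z\mapsto D_0z-D_l\e^{2\ii\chi_l}\bar z$. It multiplies the real part of $\e^{-\ii\chi_l}z$ by $D_0-D_l$ and the imaginary part by $D_0+D_l$. Both factors are positive for $1\le l\le M-2$. Its inverse therefore turns $\arg z$ towards $\chi_l$, without overshooting, whenever $|\arg z-\chi_l|<\pi/2$.

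We claim that $f_l(1)\ne0$ and $|\arg f_l(1)|<\vartheta_l/2$. This holds for $f_0(1)=\e^{\ii\chi_0}/\sqrt L$. Suppose it holds below $l$. In (\ref{rec}) we have $\vartheta_a+\vartheta_b+\vartheta_c=\vartheta_l$, so every product lies in the open convex sector $|\arg z|<\vartheta_l/2$, and so does their sum. By (\ref{chi}), the direction $\chi_l$ lies in this sector and is less than $\pi/2$ away from every point of it. Hence $f_l(1)$ lies in the sector as well, which proves the claim.

In (\ref{lambda}) the four angles $\vartheta$ add up to $\pi$. Each product thus has period two and a positive real part at $j=1$, and it takes the conjugate value at $j=0$. It follows that
\begin{equation}
(-1)^M\lambda=2\,\mathrm{Re}\sum_{a+b+c=M-2}(f_0f_af_bf_c)(1)>0 .
\end{equation}
The gap of a dimerized ring with $L\ge6$ is therefore exactly of order $U^{N-4N/L+1}$. At equal $N$ and $L$, the uniform ring has the larger exponent $N-2N/L+1$.

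For $L=4$, that is $M=2$, we obtain $\lambda=\frac18(J^2-t^2)/(J^2+t^2)$, the pair coupling of Nunnenkamp \emph{et al.}\ (2008). Here (\ref{off}) is of first order. On the states with even $n$, the first-order Hamiltonian is tridiagonal with non-zero off-diagonal elements. Its lowest eigenvalue is simple, so the doublet splits linearly in $U$.

It remains to prove the last statement of Result 4. The energies $E_{\rm e}$ and $E_{\rm o}$ are simple eigenvalues of matrices linear in $U$. They are therefore analytic and algebraic functions on $U>0$. We have shown that their difference does not vanish identically, so it has only finitely many zeros.

\section{Noise correlations}

Finally we consider an observable that needs no conditioning. Let $\hat n_\pm=\hat b_\pm^\dagger\hat b_\pm$ and $\hat n=\hat n_++\hat n_-$. The noise correlations of the resonant modes are $\Delta(q,q')=\langle\hat n_q\hat n_{q'}\rangle-\langle\hat n_q\rangle\langle\hat n_{q'}\rangle$. Rey \emph{et al.}\ (2007) and Nunnenkamp \emph{et al.}\ (2010) proposed these three fringes as the signature of the cat state. We combine them into
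\begin{equation}
\mathcal F=\Delta(+,+)+\Delta(-,-)-2\Delta(+,-)=\mathrm{Var}(\hat n_+-\hat n_-).
\end{equation}
Every state has $\mathcal F\le\langle\hat n^2\rangle$, and the ideal cat state attains this value. For a pure state, $\mathcal F$ is the quantum Fisher information for a phase shift between the two flows. Without entanglement that information cannot exceed $N$ (Pezz\`e \& Smerzi 2009).

\begin{result}
At the critical twist, for every $U>0$, every filling and every equilibrium state,
\begin{equation}
\mathcal F\ge\tfrac13\left\langle\hat n(\hat n+2)\right\rangle .
\label{noise}
\end{equation}
The constant $\frac13$ cannot be increased.
\end{result}

For the proof, let $\hat Y_k=\hat c_k^\dagger\hat s_k$ move an atom from $s_k$ to $c_k$. Both $\hat Y_k$ and $\hat\rho$ have non-negative elements in the basis of $x_k$. Hence
\begin{equation}
\left\langle(\hat Y_k^\dagger+\hat Y_k)^2\right\rangle+\left\langle(\hat Y_k^\dagger-\hat Y_k)^2\right\rangle=2\left\langle\hat Y_k^{\dagger2}+\hat Y_k^2\right\rangle\ge0 .
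\label{Y}
\end{equation}
By (\ref{flows}),
\[
\hat Y_k^\dagger+\hat Y_k=\hat n_+-\hat n_-,\qquad\hat Y_k^\dagger-\hat Y_k=\e^{-\ii\pi k/M}\hat b_+^\dagger\hat b_--\mathrm{H.c.}
\]
Averaging (\ref{Y}) over $k=0,\dots,M-1$ removes $(\hat b_+^\dagger\hat b_-)^2$ and its adjoint. What remains is
\[
\left\langle(\hat n_+-\hat n_-)^2\right\rangle\ge\left\langle2\hat n_+\hat n_-+\hat n\right\rangle .
\]
Reflection symmetry gives $\langle\hat n_+\rangle=\langle\hat n_-\rangle$. Inserting $4\hat n_+\hat n_-=\hat n^2-(\hat n_+-\hat n_-)^2$ yields (\ref{noise}).

For optimality, take the uniform ring at unit filling and let $U\to\infty$. In the Mott state $\langle\hat n_\pm\rangle=1$, $\langle\hat n_\pm^2\rangle=3-2/L$ and $\langle\hat n_+\hat n_-\rangle=1-2/L$. Thus $\mathcal F=4$ and $\langle\hat n(\hat n+2)\rangle=12-8/L$. Their ratio tends to $\frac13$ as $L\to\infty$, which proves Result 5.

For ground states of uniform and dimerized rings the bound can be made explicit. Let $\delta$ be the lowest non-zero eigenvalue of $h_0$. Since $\sum_j\hat n_j^2\ge N^2/L$,
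\[
\hat H_0+U\hat W\ge\delta\,(N-\hat n)+\tfrac12U\left(N^2/L-N\right).
\]
In these rings $|\phi_+(j)|^2=1/L$, so the trial state $\ket{N,0}$ has energy $UN(N-1)/2L$. Therefore $\langle N-\hat n\rangle\le UN/2\delta$, and
\begin{equation}
\mathcal F\ge\frac{N^2}3\left(1-\frac U{2\delta}\right)^2\qquad(U<2\delta).
\end{equation}
The fringes thus grow as $N^2$ over a range of interactions that does not shrink with $N$. The perturbative treatment of the superlattice, in comparison, assumes $NU/L\ll\delta$.

\section{Conclusion}

We have shown that the main features of vortex nucleation in a ring lattice follow from repulsion and mirror symmetry, and do not require weak interactions. The vortex enters exactly at the critical phase twist, where the ground state is at most two-fold degenerate. In a uniform ring the closest condensates are precisely the two flows. At commensurate filling the resonant part of the ground state is a cat state, with an error exponentially small in the number of cells. The noise correlations never fall below one third of the cat-state value for the same population. At weak coupling the atoms change their flow in groups of $M$, which fixes both the exponent and the coefficient of the gap.

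Several questions remain open. We have not excluded finitely many values of $U$ at which the commensurate doublet is degenerate, and the expansion of the gap is not uniform in $N$. For $\nu\ge4$ the constant in (\ref{large}) makes the bound informative only for long rings; we do not know whether the Mott state remains the worst case at those fillings. Rings without a mirror axis lie outside the method.

\section*{References}

\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aghamalyan, D., Cominotti, M., Rizzi, M., Rossini, D., Hekking, F., Minguzzi, A., Kwek, L.-C. \& Amico, L. 2015 \emph{New J. Phys.} \textbf{17}, 045023.

Dagnino, D., Barber\'an, N., Lewenstein, M. \& Dalibard, J. 2009 \emph{Nature Phys.} \textbf{5}, 431.

Dengis, S., Dupont, N., Schlagheck, P. \& Goldman, N. 2026 Vortex NOON states for rotation sensing. arXiv:2606.29509.

Gallem\'{\i}, A., Guilleumas, M., Martorell, J., Mayol, R., Polls, A. \& Juli\'a-D\'{\i}az, B. 2016 Robustness of discrete semifluxons in closed Bose--Hubbard chains. arXiv:1605.00458.

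Hallwood, D. W., Burnett, K. \& Dunningham, J. 2006 \emph{New J. Phys.} \textbf{8}, 180.

Hallwood, D. W., Ernst, T. \& Brand, J. 2010 \emph{Phys. Rev. A} \textbf{82}, 063623.

H\'ebert, F., Cai, Z., Rousseau, V. G., Wu, C., Scalettar, R. T. \& Batrouni, G. G. 2013 \emph{Phys. Rev. B} \textbf{87}, 224505.

Katsura, H. \& Tasaki, H. 2013 \emph{Phys. Rev. Lett.} \textbf{110}, 130405.

MacWilliams, F. J. \& Sloane, N. J. A. 1977 \emph{The theory of error-correcting codes}. Amsterdam: North-Holland.

Messager, A. \& Miracle-Sol\'e, S. 1977 \emph{J. Stat. Phys.} \textbf{17}, 245.

Naldesi, P., Polo, J., Dunjko, V., Perrin, H., Olshanii, M., Amico, L. \& Minguzzi, A. 2022 \emph{SciPost Phys.} \textbf{12}, 138.

Nunnenkamp, A., Rey, A. M. \& Burnett, K. 2008 Generation of macroscopic superposition states in ring superlattices. \emph{Phys. Rev. A} \textbf{77}, 023622.

Nunnenkamp, A., Rey, A. M. \& Burnett, K. 2010 Strong correlations in quantum vortex nucleation of ultracold atomic gases. \emph{Proc. R. Soc. A} \textbf{466}, 1247; arXiv:0911.4487.

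Nunnenkamp, A., Rey, A. M. \& Burnett, K. 2011 \emph{Phys. Rev. A} \textbf{84}, 053604; arXiv:1011.3444.

Pezz\`e, L. \& Smerzi, A. 2009 \emph{Phys. Rev. Lett.} \textbf{102}, 100401.

Polo, J., Naldesi, P., Minguzzi, A. \& Amico, L. 2020 \emph{Phys. Rev. A} \textbf{101}, 043418; arXiv:1911.07159.

Polo, J., Chetcuti, W. J., Haug, T., Minguzzi, A., Wright, K. \& Amico, L. 2024 Persistent currents in ultracold gases. arXiv:2410.17318.

Rey, A. M., Burnett, K., Satija, I. I. \& Clark, C. W. 2007 \emph{Phys. Rev. A} \textbf{75}, 063616; arXiv:cond-mat/0611332.

Wei, Z.-C. \& Zhao, C. 2025 Lieb's theorem for Bose Hubbard models. arXiv:2506.10319.

Wright, K. C., Blakestad, R. B., Lobb, C. J., Phillips, W. D. \& Campbell, G. K. 2013 \emph{Phys. Rev. Lett.} \textbf{110}, 025302.

Yu, Y.-K., Wei, Z.-C. \& Li, Z.-X. 2026 Sign-problem-free bosonic auxiliary field quantum Monte Carlo. arXiv:2610.31541.

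\endgroup

\end{document}
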